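# Exact Landau-Zener probabilities for three crossing levels and for a spin-orbit-coupled spin-1 condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

The Landau-Zener (LZ) formula is exact for two linearly crossing levels. When a third level is added, the three crossings form a triangle, and for general parameters only two of the nine transition probabilities have been known exactly. Here we obtain all nine, for arbitrary distinct slopes, complex couplings and sweep rates. They depend on one dressed LZ exponent and one interference phase. We prove that the exponent is the unique real root of an explicit continued-fraction equation, with guaranteed truncation bounds, and that the same continued fraction gives the phase. For a spin-orbit (SO) coupled spin-1 Bose-Einstein condensate (BEC) under a constant force, the solution removes the two-state approximation. It gives the exact transition probability at the four-photon crossing and the accompanying correction at the two-photon crossings.

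## Introduction

Raman dressing ties the spin of an ultracold atom to its momentum [1]. Olson *et al.* [2] accelerated such a condensate through the avoided crossings of its dressed bands and found that the two-state LZ formula describes the resulting interband transitions. Their atoms have three spin states, however. They treated the lower crossing by dropping one state. The upper crossing joins two states with no direct coupling, and there they inserted a numerically obtained gap into the two-state formula.

Keeping all three states leads to the three-state LZ model, which lies outside the known solvable families. This work solves that model in terms of a convergent continued fraction. We state the general solution first and then apply it to the condensate. The proofs are in the appendices.

## Theory of LZ transitions among three levels

With $\hbar=1$, the model is

$$
i\dot c=H(t)c,\qquad H_{jj}=b_jt+e_j,\qquad H_{jk}=g_{jk}=\bar g_{kj},\qquad b_1<b_2<b_3. \tag{1}
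$$

Let $P_{j\to k}$ be the probability of going from diabatic level $j$ at $t=-\infty$ to level $k$ at $t=+\infty$. Write $b_{jk}=|b_j-b_k|$, and let $\Delta$ be the height of the 1–3 crossing above level 2. The dimensionless parameters are

$$
\kappa_{jk}=\frac{|g_{jk}|^2}{b_{jk}},\qquad
\xi=-\frac{g_{12}g_{23}g_{31}}{\sqrt{b_{12}b_{23}b_{13}}},\qquad
D=\Delta\sqrt{\frac{b_{13}}{b_{12}b_{23}}}. \tag{2}
$$

An isolated crossing would be passed diabatically with probability $e^{-2\pi\kappa_{jk}}$ [3]. The triangle has area $D^2/2$. We set $K_1=\kappa_{12}+\kappa_{13}$ and $K_3=\kappa_{23}+\kappa_{13}$.

We assume $K_1>0$, since otherwise level 1 decouples. We also take $D>0$. The case $D<0$ follows by replacing $H$ with $-\bar H$ and exchanging the labels 1 and 3, and $D=0$ follows by continuity.

Earlier exact results cover parallel levels [4], the bow-tie model [5], the survival probabilities $P_{1\to1}$ and $P_{3\to3}$ [6], and constraints among amplitudes [7]. The triangle has been treated asymptotically [8], as three independent crossings [9], through Bloch equations [10], and numerically [11]. The closest work is that of Chernyak and Sinitsyn [12]. They reduced Eq. (1) to a two-state problem with a $1/t$ term, derived adiabatic asymptotics from it, and judged a general analytical solution unlikely. For the condensate, later theory derived the two-state LZ model from the atomic motion [13] and examined trap and interaction effects [14].

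Our solution is built from the fractional linear maps

$$
f_\sigma(z)=D+\frac{\bar\xi z-A(\sigma)}{(\sigma-\kappa_{13})z+\xi},\qquad
A(\sigma)=(\kappa_{12}-\sigma)(\kappa_{23}-\sigma)-\kappa_{13}\sigma. \tag{3}
$$

It has three parts, each valid for all parameters.

**(i) The continued fraction.** For $\operatorname{Im}\sigma\ge0$, the limit

$$
\mathcal D(\sigma)=\lim_{n\to\infty}f_{\sigma+i}\circ f_{\sigma+2i}\circ\cdots\circ f_{\sigma+ni}(D) \tag{4}
$$

exists and obeys $\operatorname{Re}\mathcal D>D/2$. For every $n$, the image of the half-plane $\operatorname{Re}z\ge D/2$ under the composed maps contains $\mathcal D(\sigma)$. At fixed parameters and large $n$, this image is a disk of diameter $O(e^{-D\sqrt{2n}})$.

**(ii) The dressed exponent.** The function

$$
F(\sigma)=(\sigma-\kappa_{13})|\mathcal D(\sigma)|^2+2\operatorname{Re}[\bar\xi\mathcal D(\sigma)]-A(\sigma) \tag{5}
$$

has exactly one real zero $\nu$, and $0\le\nu\le\min(K_1,K_3)$. For every real $\sigma$, $F(\sigma)$ has the sign of $\sigma-\nu$. The disks of part (i) therefore bracket $\nu$ to any desired accuracy.

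**(iii) The probabilities.** Define

$$
\nu_{13}=\nu,\quad \nu_{12}=K_1-\nu,\quad \nu_{23}=K_3-\nu,\qquad
p_{jk}=e^{-2\pi\nu_{jk}},\quad r_{jk}=1-p_{jk}.
$$

Then, with rows labeling the initial level,

$$
(P_{j\to k})=\begin{pmatrix}
p_{13}p_{12}&p_{13}r_{12}&r_{13}\\
p_{23}r_{12}+r_{23}r_{13}p_{12}-I&p_{23}p_{12}+r_{23}r_{13}r_{12}+I&r_{23}p_{13}\\
r_{23}r_{12}+p_{23}r_{13}p_{12}+I&r_{23}p_{12}+p_{23}r_{13}r_{12}-I&p_{23}p_{13}
\end{pmatrix}, \tag{6}
$$

where $I=2\sqrt{p_{12}r_{12}p_{23}r_{23}r_{13}}\cos\Phi$. If any $\nu_{jk}$ vanishes, $I=0$. Otherwise, with $G(\sigma)=(\sigma-\kappa_{13})\mathcal D(\sigma)+\xi$, the phase modulo $2\pi$ is

$$
\begin{aligned}
\Phi={}&\frac{3\pi}{4}-\arg\big[G(\nu)\,\Gamma(1-i\nu)\Gamma(1+i\nu_{12})\Gamma(1+i\nu_{23})\big]\\
&+\lim_{n\to\infty}\Big\{D\sqrt{2n}+(\nu_{12}+\nu_{23}-\nu)\ln n-\sum_{k=1}^n\arg\big[-iG(\nu+ik)^2\big]\Big\}.
\end{aligned} \tag{7}
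$$

The remainder in this limit is $O(n^{-1/2})$.

Equation (6) has the form of three successive beam splitters, as in the approximation of Ref. [9]. That form already follows from unitarity and the known survival probabilities (Appendix A). The new content is the exact determination of $\nu$ and $\Phi$, which holds even when the crossings overlap.

The method has precedents. Continued-fraction equations fix the Floquet exponents of the Mathieu and confluent Heun equations [15,16], and give connection coefficients between regular singular points [17]. The equation met here is of biconfluent Heun type. For that class, convergent series solutions are known [18], while Ref. [16] relates the accessory parameter to an exponent analogous to $\nu$ through a formal asymptotic series. Our main tool is an identity of Christoffel-Darboux type that connects the convergent fraction to the scattering data.

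## Condensate Setup

Consider noninteracting spin-1 atoms under a constant force $\hbar v$, such as gravity:

$$
\begin{aligned}
\mathcal H={}&\sum_{m=-1}^{1}\big[E_r(q/k_r-2m)^2+m\delta+m^2\epsilon\big]|m\rangle\langle m|\\
&+\frac{\Omega_R}{2}\big(|{-1}\rangle\langle0|+|0\rangle\langle1|+\text{H.c.}\big)-i\hbar v\,\partial_q .
\end{aligned} \tag{8}
$$

Here $\hbar q$ is the quasimomentum, $E_r$ and $\hbar k_r$ are the recoil energy and momentum, $\Omega_R>0$ is the Raman coupling, $\delta$ is the detuning, and $\epsilon>-4E_r$ is the quadratic Zeeman energy.

As in the two-state case [13], each quasimomentum component evolves independently along $q=q_0+vt$. The $q^2$ term is common to all spin states, so Eq. (8) reduces to Eq. (1) without linearization. For $v>0$, levels $1,2,3$ are $m=+1,0,-1$. With $\beta=4E_r/k_r$,

$$
\kappa_{13}=\xi=0,\qquad
\kappa_{12}=\kappa_{23}=\kappa=\frac{(\Omega_R/2)^2}{\hbar v\beta},\qquad
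D=(4E_r+\epsilon)\sqrt{\frac{2}{\hbar v\beta}}. \tag{9}
$$

Both $q_0$ and $\delta$ only shift the origin of time. The probabilities for a complete sweep are therefore independent of the detuning and of the shape of the wave packet. The gravitational sweep of Ref. [2] has $D\approx10.5$ if $\epsilon$ is neglected.

## Exact Values of $P_{LZ}$

For the parameters (9), Eq. (5) becomes

$$
\nu\left|D+\cfrac{u_1}{D+\cfrac{u_2}{D+\cdots}}\right|^2=(\kappa-\nu)^2,\qquad
u_k=-\frac{(\kappa-\nu-ik)^2}{\nu+ik}. \tag{10}
$$

Since $F(0)<0<F(\kappa)$, the root satisfies $0<\nu<\kappa$. Let $P_{LZ}^{\rm upper}$ be the probability that an atom starting in the top band leaves it. Let $P_{LZ}^{\rm lower}$ be the fraction of the departing atoms that end in the bottom band. The first row of Eq. (6) gives

$$
P_{LZ}^{\rm upper}=e^{-2\pi\nu},\qquad P_{LZ}^{\rm lower}=e^{-2\pi(\kappa-\nu)}. \tag{11}
$$

The exponent that opens the four-photon crossing is thus subtracted from the two-photon crossing. The two-state value $e^{-2\pi\kappa}$ always underestimates $P_{LZ}^{\rm lower}$, and equals the product of the two probabilities.

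Part (i) gives the bound $\nu<4(\kappa-\nu)^2/D^2$ at every sweep rate. At fixed $\kappa$ and large $D$ (Appendix E),

$$
\frac{\kappa^2}{\nu}=D^2+6\kappa+\frac{5-14\kappa^2}{D^2}+O(D^{-4}). \tag{12}
$$

References [2,9] instead use $\nu_{\rm gap}=\Omega_{4p}^2/(8\hbar v\beta)$, where the gap at the crossing is $\Omega_{4p}=(\sqrt{\Delta^2+2\Omega_R^2}-\Delta)/2$ and $\Delta=4E_r+\epsilon$. This gives $\kappa^2/\nu_{\rm gap}=D^2+8\kappa+O(D^{-2})$, so

$$
\frac{\nu}{\nu_{\rm gap}}=1+\frac{\Omega_R^2}{4\Delta^2}+O(D^{-4}). \tag{13}
$$

The leading correction is about 6% at $\Omega_R=2E_r$ and $\Delta=4E_r$. Its small size is consistent with the agreement reported in Ref. [2].

## Interference in the Spin Populations

An atom starting in the bottom band meets both two-photon crossings, so its final spin depends on $\Phi$. With $p=e^{-2\pi(\kappa-\nu)}$ and $r=1-e^{-2\pi\nu}$, the final $m=0$ population is

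$$
P_{3\to2}=p(1-p)\big(1+r-2\sqrt r\cos\Phi\big). \tag{14}
$$

Equations (7) and (10) fix the positions and contrast of these fringes exactly. The contrast $2\sqrt r/(1+r)$ is of first order in the four-photon amplitude: $r=1\%$ gives a contrast near 20%. A complete sweep of the bottom band is therefore a sensitive way to measure $\nu$.

## Conclusion

We have determined all transition probabilities of the three-state LZ model with distinct slopes. The answer requires the root of one convergent continued-fraction equation, and involves no assumption of weak coupling, slow driving or separated crossings. For a SO-coupled spin-1 condensate, Eqs. (10) and (11) replace the separate two-state treatments of the upper and lower crossings. The results apply to complete sweeps under a constant force. Finite sweeps, trap-driven motion and atomic interactions are not covered.

## Appendix A: Reduction to two components

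We rederive the reduction of Ref. [12] by a Fourier transform. Subtract $H_{11}$ from the diagonal, so that $H_{jj}=b_{1j}(t-t_j)$ for $j=2,3$. Writing $\bar c(t)=\int e^{i\omega t}\hat c(\omega)\,d\omega$ gives

$$
\omega\hat c_1=g_{21}\hat c_2+g_{31}\hat c_3,\qquad
ib_{1j}\hat c_j'=(\omega+b_{1j}t_j)\hat c_j-\sum_{k\ne j}g_{kj}\hat c_k. \tag{A1}
$$

Eliminate $\hat c_1$, and set $x=\omega\sqrt{b_{23}/(b_{12}b_{13})}$ and $\varphi_j=\sqrt{b_{1j}}\,\hat c_j\exp[i\omega^2/(2b_{13})+it_3\omega]$. Then $\varphi=(\varphi_2,\varphi_3)^T$ obeys

$$
i\varphi'=\Big(x\Pi+h_0-\frac{ww^\dagger}{x}\Big)\varphi,\qquad
\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
h_0=\begin{pmatrix}D&\gamma\\\bar\gamma&0\end{pmatrix}, \tag{A2}
$$

with $w_j=g_{1j}/\sqrt{b_{1j}}$ and $\gamma=-g_{32}/\sqrt{b_{23}}$. Note that $w^\dagger w=K_1$ and $w_2\bar w_3\bar\gamma=\xi$. The evolution is unitary on each real half-axis.

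Let $\eta=K_1-K_3$. At an irregular singular point with distinct leading eigenvalues, a solution that is recessive in one sector keeps its asymptotic expansion across the two adjacent open sectors [19]. There are therefore solutions

$$
\varphi_\pm(x)=e^{-ix^2/2-iDx}x^{i\eta}\big[(1,0)^T+O(1/x)\big]. \tag{A3}
$$

This form holds in $-\pi<\arg x<\pi/2$ for $\varphi_+$ and in $0<\arg x<3\pi/2$ for $\varphi_-$. The solutions decay as Gaussians on the rays $R_\pm$ with angles $\theta_+=-\pi/4$ and $\theta_-=3\pi/4$.

Let $\hat w=w/\sqrt{K_1}$, and let $\hat w_\perp$ be an orthogonal unit vector. The exponents at the origin are $iK_1$ and $0$, so

$$
\varphi_\pm=a_\pm x^{iK_1}\hat w+d_\pm\hat w_\perp+O(x). \tag{A4}
$$

Now take the solution $x^{iK_1}[\hat w+O(x)]$ on $x>0$ and extend it by zero. It solves Eq. (A1) as a tempered distribution when $\omega_+^{iK_1-1}$ is defined by analytic continuation in the exponent. Its Fourier transform therefore gives a solution of Eq. (1).

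Two regions contribute as $|t|\to\infty$. The singularity of $\hat c_1$ at $\omega=0$ gives

$$
|c_1(\pm\infty)|^2=K_1|\Gamma(iK_1)|^2e^{\mp\pi K_1}=\frac{\pi e^{\mp\pi K_1}}{\sinh\pi K_1}.
$$

The stationary points $\omega\simeq b_{1j}(t-t_j)$ lie in the support only for $t\to+\infty$, where they give $|c_j|^2\to2\pi|\varphi_j(\infty)|^2$. All other contributions vanish by integration by parts, because the large-$x$ expansions can be differentiated. This solution thus starts in level 1, with squared norm $2\pi/(1-y_1)$, where $y_1=e^{-2\pi K_1}$. Its conserved overlap with the unit vector $\varphi_+$ gives $|\varphi_3(\infty)|^2=1-|a_+|^2=|d_+|^2$.

The same construction on $x<0$ gives the solution that ends in level 1. By unitarity, its initial populations are the $P_{j\to1}$. On that half-axis the unit reference vector is $e^{\pi\eta}\varphi_-$. Hence

$$
P_{1\to1}=y_1,\qquad P_{1\to3}=(1-y_1)|d_+|^2,\qquad P_{3\to1}=(1-y_1)e^{2\pi\eta}|d_-|^2. \tag{A5}
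$$

The argument did not use the sign of $D$, and applying it to $-\bar H$ gives $P_{3\to3}=e^{-2\pi K_3}$.

From here on, **define** $\nu$ by $P_{1\to3}=1-e^{-2\pi\nu}$. Rows and columns of $(P_{j\to k})$ sum to one. This gives the first row and last column of Eq. (6), and their nonnegativity gives $0\le\nu\le\min(K_1,K_3)$. The other entries follow in the same way from

$$
P_{3\to1}=\big|\sqrt{p_{12}p_{23}r_{13}}+\sqrt{r_{12}r_{23}}\,e^{i\Phi}\big|^2. \tag{A6}
$$

To see that this holds for some phase, let $S_{kj}$ be the amplitude for $j\to k$. Unitarity gives $\bar S_{13}\det S=S_{21}S_{32}-S_{22}S_{31}$ and $\bar S_{22}\det S=S_{11}S_{33}-S_{13}S_{31}$. Eliminating $S_{22}$ yields

$$
(1-|S_{31}|^2)S_{13}=\bar S_{21}\bar S_{32}\det S-S_{11}S_{33}\bar S_{31},
$$

which implies Eq. (A6). If some $\nu_{jk}=0$, one term is absent and no phase is needed. It remains to prove parts (i) and (ii) and Eq. (7).

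## Appendix B: The continued fraction

*Recurrence.* For $\operatorname{Im}\sigma>0$ define the Mellin transforms $M_\pm(\sigma)=\int_{R_\pm}x^{-1-i\sigma}\varphi_\pm\,dx$. Suppressing the sign label, write $M=(M_2,M_3)^T$ and set

$$
Y(\sigma)=M_2(\sigma+i),\qquad Z(\sigma)=DM_2(\sigma+i)+\gamma M_3(\sigma+i)+M_2(\sigma+2i).
$$

Both functions are analytic for $\operatorname{Im}\sigma>-1$. Integrating Eq. (A2) by parts gives $(ww^\dagger-\sigma)M(\sigma)=(Z,\bar\gamma Y)^T$, or

$$
M(\sigma)=\frac{1}{\sigma(K_1-\sigma)}
\begin{pmatrix}\sigma-\kappa_{13}&w_2\bar w_3\\ \bar w_2w_3&\sigma-\kappa_{12}\end{pmatrix}
\begin{pmatrix}Z\\\bar\gamma Y\end{pmatrix}. \tag{B1}
$$

It follows that

$$
\begin{aligned}
\sigma(K_1-\sigma)\,Y(\sigma-i)&=(\sigma-\kappa_{13})Z(\sigma)+\xi Y(\sigma),\\
\sigma(K_1-\sigma)\,[Z-DY](\sigma-i)&=\bar\xi Z(\sigma)-A(\sigma)Y(\sigma).
\end{aligned} \tag{B2}
$$

Thus $f_\sigma$ sends $Z/Y$ at $\sigma$ to $Z/Y$ at $\sigma-i$. Its determinant is

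$$
|\xi|^2+(\sigma-\kappa_{13})A(\sigma)=\sigma(K_1-\sigma)(K_3-\sigma), \tag{B3}
$$

which is nonzero off the real axis.

*Positivity.* The row vector $\chi(x)=\varphi_+(\bar x)^\dagger$ solves the adjoint of Eq. (A2). Let $\mathcal E=x\partial_x+x'\partial_{x'}$. The $1/x$ terms cancel in the identity

$$
\mathcal E\,[\chi(x')\varphi_\pm(x)]=-i(x-x')\,\chi(x')\big[(x+x')\Pi+h_0\big]\varphi_\pm(x). \tag{B4}
$$

Take the upper sign and $\operatorname{Im}\sigma\ge0$. Multiply by $i\,x^{-i\sigma}x'^{\,i\bar\sigma}/(x-x')$ and integrate over $x\in R_+$ and $x'\in\overline{R_+}$. The right side becomes $2\operatorname{Re}(\bar Y_+Z_+)-D|Y_+|^2$.

On the left, integrate $\mathcal E$ by parts. The weight is homogeneous of degree $2\operatorname{Im}\sigma-1$, and the boundary terms vanish. On these rays $1/[i(x-x')]=\int_0^\infty e^{-i(x-x')\tau}d\tau$, so

$$
2\operatorname{Re}(\bar Y_+Z_+)-D|Y_+|^2=(1+2\operatorname{Im}\sigma)\int_0^\infty\Big\|\int_{R_+}x^{-i\sigma}e^{-ix\tau}\varphi_+\,dx\Big\|^2d\tau. \tag{B5}
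$$

The right side is strictly positive, because the Laplace transform is injective. Hence $Y_+\ne0$ and $\operatorname{Re}(Z_+/Y_+)>D/2$.

*Convergence.* Fix $\sigma$, and put $\sigma_n=\sigma+in$ and $s=n-i\sigma+i\eta$. The integral for $Y_\pm(\sigma_n)$ is concentrated at $|x|=\sqrt n+O(1)$. Laplace's method with Eq. (A3) gives

$$
Y_\pm(\sigma_n)=e^{i\theta_\pm(s+1)}\,2^{(s-1)/2}\,\Gamma\Big(\frac{s+1}{2}\Big)\exp\Big(\mp e^{i\pi/4}D\sqrt n+\frac{iD^2}{4}\Big)\big[1+O(n^{-1/2})\big], \tag{B6}
$$

$$
z_\pm\equiv Z_\pm(\sigma_n)/Y_\pm(\sigma_n)=\pm e^{-i\pi/4}\sqrt n+O(1). \tag{B7}
$$

The $+$ solution is therefore the minimal solution of the recurrence, and Pincherle's argument [20] applies as follows. At $\sigma_n$, the vector $(z,1)$ is proportional to $(Z_+,Y_+)+\varepsilon_n(Z_-,Y_-)$, where

$$
\varepsilon_n=-\frac{Y_+(\sigma_n)}{Y_-(\sigma_n)}\,\frac{z-z_+}{z-z_-}.
$$

For large $n$, the last factor is bounded uniformly in $\operatorname{Re}z\ge D/2$, by Eq. (B7). Equation (B6) then gives $\varepsilon_n=O(e^{-D\sqrt{2n}})$.

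The composed maps send $z$ to $(Z_++\varepsilon_nZ_-)/(Y_++\varepsilon_nY_-)$ evaluated at $\sigma$. They therefore converge uniformly on the half-plane, at the stated rate, to

$$
\mathcal D(\sigma)=Z_+(\sigma)/Y_+(\sigma).
$$

By Eq. (B5), the exact tail $z_+$ lies in that half-plane for every $n$. This proves part (i).

## Appendix C: The dressed exponent

For $-1<\operatorname{Im}\sigma<0$, consider the absolutely convergent integrals

$$
Q_\pm(\sigma)=\int_{\overline{R_+}}dx'\int_{R_\pm}dx\;x^{-i\sigma}x'^{\,i\sigma-1}\,\chi(x')\big[(x+x')\Pi+h_0\big]\varphi_\pm(x).
$$

We evaluate them in two ways. Direct integration gives

$$
Q_\pm(\sigma)=M_+(\bar\sigma)^\dagger\big(Z_\pm(\sigma),\bar\gamma Y_\pm(\sigma)\big)^T+\overline{Y_+(\bar\sigma)}\,Y_\pm(\sigma).
$$

After inserting Eq. (B1), the product $\sigma(K_1-\sigma)Q_\pm$ continues analytically to $|\operatorname{Im}\sigma|<1$. For real $\sigma$ it is

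$$
\sigma(K_1-\sigma)Q_\pm=(\sigma-\kappa_{13})\bar Z_+Z_\pm+\xi\bar Z_+Y_\pm+\bar\xi\bar Y_+Z_\pm-A\bar Y_+Y_\pm. \tag{C1}
$$

For the upper sign, the right side is $|Y_+|^2F(\sigma)$.

For the second evaluation, note that $\chi(x)\varphi_\pm(x)$ is constant. Equation (A3), used on $\arg x=\pi/4$, shows that the constant is 1. Thus, with $B_\pm=\bar d_+d_\pm$, Eq. (A4) gives $\bar a_+a_\pm=1-B_\pm$.

Now substitute $x=\lambda x'$, so that $\arg\lambda=\mp\pi/2$. By Eq. (B4), the integrand is a total derivative in $x'$, and only the endpoint $x'=0$ contributes:

$$
Q_\pm=-i\int_0^{\mp i\infty}\frac{\lambda^{-i\sigma}\big[B_\pm+(1-B_\pm)\lambda^{iK_1}\big]}{\lambda-1}\,d\lambda .
$$

Rotate the contour to $\arg\lambda=\mp\pi$ and use $\int_0^\infty\rho^{a-1}d\rho/(1+\rho)=\pi/\sin\pi a$. The result is

$$
Q_\pm=-\pi\big[B_\pm\coth\pi\sigma+(1-B_\pm)\coth\pi(\sigma-K_1)\mp1\big].
$$

With $y=e^{-2\pi\sigma}$ and $T_\pm=(1-y_1)B_\pm$, this reads

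$$
Q_+=\frac{2\pi y\,(1-T_+-y)}{(1-y)(y-y_1)},\qquad
Q_-=\frac{2\pi y\,(1-T_--y)}{(1-y)(y-y_1)}-2\pi. \tag{C2}
$$

By Eq. (A5), $T_+=P_{1\to3}=1-e^{-2\pi\nu}$. Equating the two evaluations gives

$$
|Y_+(\sigma)|^2F(\sigma)=2\pi y\;\frac{\sigma}{1-y}\;\frac{K_1-\sigma}{y-y_1}\;\big(e^{-2\pi\nu}-e^{-2\pi\sigma}\big). \tag{C3}
$$

Both fractions are positive for all real $\sigma$, including at their removable singularities. Since $Y_+\ne0$, $F(\sigma)$ has the sign of $\sigma-\nu$. This proves part (ii).

## Appendix D: The interference phase

Assume that all $\nu_{jk}>0$. By Eqs. (B2) and (B3), the discrete Wronskian $W=Z_-Y_+-Z_+Y_-$ obeys

$$
W(\sigma-i)=\frac{K_3-\sigma}{\sigma(K_1-\sigma)}\,W(\sigma).
$$

Equations (B6) and (B7), with the duplication formula for $\Gamma$, give

$$
W(\sigma_n)\sim-\sqrt{2\pi}\,e^{i\pi/4+iD^2/2+i\pi s/2}\,\Gamma(s+1).
$$

The recurrence and this limit determine $W$:

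$$
W(\sigma)=-\sqrt{2\pi}\,e^{i\pi/4+iD^2/2+\pi(\sigma-\eta)/2}\,
\frac{\Gamma(1-i\sigma)\,\Gamma(1+iK_1-i\sigma)}{\Gamma(1+iK_3-i\sigma)}. \tag{D1}
$$

At $\sigma=\nu$, the equation $F=0$ reads $\xi\bar{\mathcal D}-A=-\bar G\mathcal D$. Equation (C1) then reduces to

$$
\nu\,\nu_{12}\,Q_-(\nu)=\bar G\,\frac{\bar Y_+}{Y_+}\,W(\nu).
$$

By Eq. (B3), $F(\nu)=0$ also implies $|G(\nu)|^2=\nu\,\nu_{12}\nu_{23}$. Using $|\Gamma(1+ia)|^2=\pi a/\sinh\pi a$, we find

$$
Q_-(\nu)=-2\pi e^{-\pi\eta}\sqrt{\frac{r_{23}}{r_{12}r_{13}}}\;e^{i\Phi}, \tag{D2}
$$

where

$$
\Phi=\frac\pi4+\frac{D^2}{2}+\arg\frac{\Gamma(1-i\nu)\Gamma(1+i\nu_{12})}{\Gamma(1+i\nu_{23})\,G(\nu)}-2\arg Y_+(\nu). \tag{D3}
$$

On the other hand, Eq. (C2) gives $Q_-(\nu)=2\pi(r_{13}p_{12}-T_-)/(r_{12}r_{13})$. Therefore

$$
T_-=r_{13}p_{12}+e^{-\pi\eta}\sqrt{r_{12}r_{13}r_{23}}\,e^{i\Phi}.
$$

By Eq. (A5), $P_{3\to1}=e^{2\pi\eta}|T_-|^2/r_{13}$. Since $e^{\pi\eta}p_{12}=\sqrt{p_{12}p_{23}}$, this is Eq. (A6) with the phase (D3).

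To evaluate $\arg Y_+(\nu)$, iterate the first line of Eq. (B2):

$$
Y_+(\nu)=Y_+(\nu+in)\prod_{k=1}^n\frac{G(\nu+ik)}{(k-i\nu)(k+i\nu_{12})}.
$$

No factor vanishes, because $Y_+(\nu)\ne0$. Equation (B6) gives

$$
\arg Y_+(\nu+in)=-\frac{\pi(n+1)}4+\frac{\eta-\nu}{2}\ln n-D\sqrt{\frac n2}+\frac{D^2}4+O(n^{-1/2}).
$$

Also, $\arg\prod_{k=1}^n(k+ia)=a\ln n-\arg\Gamma(1+ia)+O(1/n)$ for real $a$. Substituting these into Eq. (D3), with $\eta=\nu_{12}-\nu_{23}$, gives Eq. (7). This proves part (iii).

## Appendix E: Limiting cases

*Large triangle.* In Eq. (10), every tail of the fraction has modulus above $D/2$. Hence $\nu=O(D^{-2})$ at fixed $\kappa$, and

$$
|\mathcal D|^2=D^2+2\operatorname{Re}u_1+\frac{|u_1|^2-2\operatorname{Re}(u_1u_2)}{D^2}+O(D^{-4}).
$$

Here $u_k=2\kappa+i(\kappa^2-k^2)/k+O(\nu)$ and $\operatorname{Re}u_1=2\kappa-(1+\kappa^2)\nu+O(\nu^2)$. Inserting $\nu=\kappa^2/D^2+O(D^{-4})$ gives

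$$
|\mathcal D|^2=D^2+4\kappa+\frac{5-13\kappa^2}{D^2}+O(D^{-4}).
$$

Equation (10) is equivalent to $\kappa^2/\nu=|\mathcal D|^2+2\kappa-\nu$, which yields Eq. (12).

*Coincident crossings.* As a check, take $D=0$ and $\kappa_{13}=0$. All steps above remain valid with $\mathcal D=Z_+/Y_+$, except the convergence of Eq. (4). The recurrence becomes $\mathcal D(\sigma-i)\mathcal D(\sigma)=-A(\sigma)/\sigma$. Its only solution with the behavior (B7) is

$$
\mathcal D(\sigma)=e^{-i\pi/4}\,\frac{\Lambda(i\kappa_{12}-i\sigma)\,\Lambda(i\kappa_{23}-i\sigma)}{\Lambda(-i\sigma)},\qquad
\Lambda(s)=\frac{\sqrt2\,\Gamma(1+s/2)}{\Gamma(1/2+s/2)}.
$$

Since $|\Lambda(ia)|^2=a\coth(\pi a/2)$, the equation $F(\nu)=0$ becomes

$$
\tanh\frac{\pi\nu}{2}=\tanh\frac{\pi\nu_{12}}{2}\,\tanh\frac{\pi\nu_{23}}{2}.
$$

Its solution gives $P_{1\to3}=(1-e^{-\pi\kappa_{12}})(1-e^{-\pi\kappa_{23}})$. The recurrence also gives

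$$
\prod_{k=1}^n\big[-iG(\nu+ik)^2\big]=\frac{\mathcal D(\nu+in)}{\mathcal D(\nu)}\prod_{k=1}^n(k-i\nu)(k+i\nu_{12})(k+i\nu_{23}).
$$

Equation (7) then yields $\Phi=\pi$, and Eq. (A6) yields $P_{3\to1}=P_{1\to3}$. Both probabilities agree with the known bow-tie solution [5,7] for all couplings.
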